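# Scattering for the Dirac equation with Chern–Simons–Proca field at almost critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huh and Lee proved scattering for the two-dimensional Dirac equation with a static Chern–Simons–Proca field, for data small in $H^{50}$ and in a weighted $H^5$ norm. We prove small-data global well-posedness and scattering in $H^s$ for every $s>0$, with no weight. Smallness is needed only in a norm logarithmically stronger than $L^2$. We also show that the flow is discontinuous in $H^s$ for every $s<0$.

## 1. Results

Let $m,\kappa>0$, let $\alpha^0=I$, and let $\alpha^1,\alpha^2,\beta$ be the Pauli matrices. For $\psi:\mathbb R^{1+2}\to\mathbb C^2$ put $J^\mu=\psi^\dagger\alpha^\mu\psi$. The system of [1] is

$$
\begin{aligned}
(\partial_t+\alpha^j\partial_j+im\beta)\psi&=iA_\mu\alpha^\mu\psi,\qquad \psi(0)=\psi_0,\\
(\kappa^2-\Delta)A_0&=-\kappa J^0+\partial_2J^1-\partial_1J^2,\\
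(\kappa^2-\Delta)A_1&=\kappa J^1-\partial_2J^0,\\
(\kappa^2-\Delta)A_2&=\kappa J^2+\partial_1J^0 .
\end{aligned}\tag{1.1}
$$

We write $U(t)$ for the free Dirac group.

**Previous results.** The best result I know for (1.1) is due to Huh and Lee [1]. If $s\ge50$ and $\|\psi_0\|_{H^s}+\|x\psi_0\|_{H^5}$ is small, the solution is global and scatters in a weighted $H^5$ space.

Rougher data have been treated for two related equations.

- For the nonlinearity $(\langle D\rangle^{-2}\psi^\dagger\beta\psi)\beta\psi$, small data scatter in $H^s$, $s>0$ (Tesfahun [2]), and in $L^2$ (Cho–Lee [3]). This nonlinearity gains two derivatives and has a bilinear null structure. The one in (1.1) gains one derivative and lacks that structure.
- The case $\kappa=0$ is the Chern–Simons–Dirac system in Coulomb gauge. It is locally well-posed for $s>1/4$ [4, 5]; see [6] for the Lorenz gauge. Global existence is listed as open in [7]. The title of arXiv:1912.11353 announces an almost optimal *local* result for $\kappa=0$; I have not been able to consult its text.

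**New results.** Put $\mathcal H^s=H^s$ for $s>0$, and define $\mathcal H^0$ by the norm $\|\log^5(2+|\xi|)\hat f\|_{L^2}$. Thus $\mathcal H^0$ contains every $H^s$ with $s>0$. We write $\|\cdot\|_{(s)}$ for the norm of $\mathcal H^s$.

**Theorem 1.** *Let $s\ge0$. There is $\varepsilon=\varepsilon(s,m,\kappa)>0$ such that every $\psi_0\in\mathcal H^s$ with $\|\psi_0\|_{(0)}<\varepsilon$ gives a solution $\psi\in C(\mathbb R;\mathcal H^s)$ of (1.1) with the following properties.*

1. *$\sup_t\|\psi(t)\|_{(s)}\lesssim\|\psi_0\|_{(s)}$.*
2. *The map $\psi_0\mapsto\psi\in L^\infty(\mathbb R;\mathcal H^s)$ is Lipschitz on $\mathcal H^s$-bounded sets. It is the unique continuous extension of the flow on smooth data.*
3. *There are $\psi_\pm\in\mathcal H^s$ with $\|\psi(t)-U(t)\psi_\pm\|_{(s)}\to0$ as $t\to\pm\infty$.*

For $s>0$ the $H^s$ norm of the data may be arbitrarily large.

**Theorem 2.** *For every $\varepsilon>0$ there are $t\in(0,\varepsilon)$ and Schwartz data $\psi_0^n,\psi_0$, of $L^2$ norm below $\varepsilon$, whose smooth solutions exist on $[0,t]$, such that $\psi_0^n\to\psi_0$ in $H^s$ for all $s<0$, but $\psi^n(t)\not\to\psi(t)$ in the sense of distributions.*

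In the Sobolev scale only $L^2$ itself remains undecided. Since we assume no spatial decay, we make no claim about the weighted convergence in [1].

**Method.** Nearly parallel high-frequency waves generate a large transverse potential. We remove it by a gauge change $\psi=e^{i\chi}\phi$, with $\chi$ quadratic in $\phi$. We then add to the equation a term that vanishes by current conservation. This makes the resulting quadrilinear form symmetric, so the gauge cancellation is available whichever wave has the largest modulation.

Gauge renormalisation (see, for example, Tao [8]) and quadrilinear null structure (D'Ancona–Foschi–Selberg [9]) are established ideas. Section 5 adapts Friedrichs' method of Hölder kernels [10].

## 2. Notation and bilinear estimates

Implicit constants may depend on $\kappa$, and in Section 7 on $s$. The letter $C$ denotes fixed constants and exponents. We fix a smooth radial cutoff $0\le\rho\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $g(\eta)=(\kappa^2+|\eta|^2)^{-1}$.

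### 2.1 Spinors

By scaling, $m=1$. After a constant unitary change of basis, $(\alpha^1,\alpha^2,\beta)=(\sigma_3,\sigma_1,\sigma_2)$. Then $\mathcal D=\partial_t+\alpha^j\partial_j+i\beta$ has real coefficients. The forms $J^\mu[u,u']=u^T\alpha^\mu u'$ are symmetric and bilinear, and

$$\partial_\mu J^\mu[u,u']=(\mathcal Du)^Tu'+u^T\mathcal Du'.\tag{2.1}$$

Define $A[u,u']$ from $J[u,u']$ by (1.1). The physical current is $J[\bar\psi,\psi]$, where the bar is complex conjugation.

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the sharp projection to $\lambda\le\langle\xi\rangle<2\lambda$, and let

$$\Pi_\pm(\xi)=\tfrac12\big(I\pm(\alpha\cdot\xi+\beta)/\langle\xi\rangle\big).$$

A *block* of frequency $\lambda$ and sign $\pm$ is a function in the range of $P_\lambda\Pi_\pm$. To a frequency $\xi$ of such a block we attach

$$E=\pm\langle\xi\rangle,\qquad p=(E,\xi),\qquad v=\xi/E,$$

and a unit vector $e$ in the range of $\Pi_\pm(\xi)$. For two blocks put

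$$\theta_{ij}=(1-v_i\cdot v_j)^{1/2},\qquad c_{ij}=|E_iE_j|\theta_{ij}^2=|p_i\cdot p_j|,$$

where the last product is Minkowski. Since $2\theta_{ij}^2=|v_i-v_j|^2+E_i^{-2}+E_j^{-2}$, the $\theta_{ij}$ satisfy the triangle inequality.

Given a unit vector $\omega$, the subscripts $\parallel,\perp$ denote components along $\omega,\omega^\perp$. If $|v_i-\omega|+\lambda_i^{-1}\lesssim\delta$ and $\Delta=v_j-v_i$, then

$$\theta_{ij}^2\lesssim|\Delta_\parallel|+\delta|\Delta_\perp|+(\lambda_i\lambda_j)^{-1}.\tag{2.2}$$

Indeed, $\theta_{ij}^2=E_i^{-2}-v_i\cdot\Delta=E_j^{-2}+v_i\cdot\Delta+|\Delta|^2$. If $\theta_{ij}^2\ge2E_i^{-2}$, use the first identity. Otherwise $|\Delta|\lesssim\delta$, and we use the identity containing the larger energy.

A real rotation of $\mathbb C^2$ turns $(\omega\cdot\alpha,\omega^\perp\cdot\alpha,\beta)$ into $(\sigma_3,\sigma_1,\sigma_2)$. Write $e=(e^+,e^-)$ in this basis. The formula for $\Pi_\pm$ gives

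$$|e^-|^2=\frac{1-v_\parallel}2=\frac{|v-\omega|^2+E^{-2}}4,\qquad \frac{e^-}{e^+}=\frac{v_\perp+i/E}{1+v_\parallel}.\tag{2.3}$$

In particular, if $|v_i-\omega|\lesssim\lambda_i^{-1}$, then $|e_i^-|\lesssim\lambda_i^{-1}$ and $|e_j^-|\lesssim\theta_{ij}$.

### 2.2 Function spaces

The *profile* of $u$ is $U(-t)u(t)$, and its time frequency is the *modulation* of $u$. The atomic space $U^p$ is generated by profiles $\sum_k1_{I_k}f_k$, where the $I_k=[t_k,t_{k+1})$ are finitely many disjoint intervals, possibly unbounded, and $\sum\|f_k\|_2^p=1$. The space $V^2$ consists of right-continuous profiles, normed by their supremum plus their 2-variation. Let $S_d$ apply $\rho(D_t/d)$ to the profile.

We use the following standard facts [11, §2].

**(U1)** $U^2\subset V^2\subset U^3\subset L^\infty L^2$. An $L^2_t$ estimate for a multilinear spatial operator on free waves extends to $U^2$. For boundedly overlapping Fourier projections, $\sum_a\|P_au\|_{U^2}^2\lesssim\|u\|_{U^2}^2$. The last two statements are checked on atoms.

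**(U2)** If the profile of $u$ is Lipschitz and is constant on each side of $[a,b]$, then
$$\|u\|_{U^2}\sim\|u(a)\|_2+\sup_{\|u'\|_{V^2}\le1}\Big|\iint(\mathcal Du)^Tu'\Big|.$$

**(U3)** $S_d$ is uniformly bounded on these spaces, and
$$d^{1/2}\|(1-S_d)u\|_{L^2_{t,x}}+d^{-1/2}\|\mathcal DS_du\|_{L^2_{t,x}}\lesssim\|u\|_{V^2}.$$

**(U4)** If $\|u\|_{V^2}\le1$ and $R\ge2$, then $u=u'+u''$ with $\|u'\|_{U^2}\lesssim\log R$ and $\|u''\|_{U^3}\lesssim R^{-1}$.

We also use the classical Klein–Gordon estimates
$$\|U(t)P_\lambda f\|_{L^4_{t,x}}\lesssim\lambda^{1/2}\|f\|_2,\qquad\|U(t)\rho(D/N)\|_{L^1\to L^\infty}\lesssim N^2/|t|\quad(N\ge1),$$
the first of which is due to Strichartz [12].

### 2.3 Bilinear estimates

Let $f,f'$ be scalar Fourier amplitudes of two blocks, of $L^2$ norm one. Set
$$B_b(t,x,z)=\iint b(\xi,\xi')f(\xi)f'(\xi')e^{i(x\cdot(\xi+\xi')+z\cdot\xi'-t(E+E'))}\,d\xi\, d\xi'.$$

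**Lemma 3.**

*(a) If $|b|^2\le(\lambda\lambda')^{-1}$, then $\sup_z\|B_b\|_{L^2_{t,x}}\lesssim1$.*

*(b) If $|b|^2\le|(v-v')_\parallel|$, then $\sup_{z_\parallel}\|B_b\|_{L^2_{t,x,z_\perp}}\lesssim1$. If also $f$ or $f'$ is supported in a strip of width $\ell$ parallel to $\omega$, then $\sup_z\|B_b\|_{L^2_{t,x}}\lesssim\ell^{1/2}$.*

*Proof.* For (a), Plancherel lets us replace $b,f,f'$ by nonnegative majorants. Then apply the $L^4$ estimate.

For (b), the map $(\xi,\xi')\mapsto(E+E',\xi+\xi',\xi'_\perp)$ has Jacobian $|(v-v')_\parallel|$. Almost every fibre has at most two points. Indeed, it lies on two hyperbolas in the $(E,\xi_\parallel)$ plane whose equations differ by a nonconstant affine function. Plancherel gives the first claim. Bernstein's inequality in $z_\perp$ and symmetry give the second. ∎

The next lemma has no loss in the frequency of $u'$. Estimates of this kind are due to Candy and Candy–Herr [13, 14]. The crude version we need has a short direct proof.

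**Lemma 4.** *If $u$ is a block of frequency $\lesssim N$ and $u'$ is any block, then*
$$\big\||u||u'|\big\|_{L^2_{t,x}}\lesssim N^C\|u\|_{U^2}\|u'\|_{U^3}.$$

*Proof.* For free waves use Lemma 3(a) if $\lambda'\lesssim N$. If $\lambda'\gg N$, then $|v-v'|\gtrsim N^{-2}$ and we use Lemma 3(b) along the two axes.

By atomic decomposition, it now suffices to take $u=U(t)f$ and $u'=\sum a_k1_{I_k}u_k'$. Here $\|f\|_2=1$, the $u_k'$ are free waves of norm one, and $\|a\|_{\ell^3}=1$. We may assume that the $I_k$ are bounded. Define
$$T_kf=1_{I_k}|u_k'|\,U(t)\rho(D/CN)f.$$
Then $\|T_k\|_{L^2_x\to L^2_{t,x}}\lesssim N^C$. The dispersive estimate bounds the Hilbert–Schmidt norm of $T_kT_j^*$, so
$$\|T_kT_j^*\|^2\lesssim N^4\int_{I_k}\int_{I_j}|t-t'|^{-2}\,dt'\,dt.$$

Fix $k$ and consider the $j$ with $|I_j|\ge|I_k|$. At most three have $\operatorname{dist}(I_j,I_k)<|I_k|$. The others contribute $O(N^4)$ in total. Hence, for every index set $S$,
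$$\sum_{k\in S}\|T_kf\|^2\le\Big(\sum_{k,j\in S}\|T_kT_j^*\|^2\Big)^{1/2}\lesssim N^C|S|^{1/2}.$$
The $n$-th largest of the numbers $\|T_kf\|^2$ is therefore $O(N^Cn^{-1/2})$. So this sequence has $\ell^3$ norm $O(N^C)$, and Hölder's inequality bounds $\sum|a_k|^2\|T_kf\|^2$. ∎

## 3. The gauge function

For dyadic $\lambda\ge4$, divide the circle into $\lambda$ equal arcs with midpoints $\omega$. Let $P^\pm_{\lambda,\omega}$ be the part of $P_\lambda\Pi_\pm$ on which $v/|v|$ lies in the arc of $\omega$. Define
$$K=\big(\eta_\perp^2+\lambda^{-2}\langle\eta_\parallel\rangle^2\big)^{1/2},\qquad n_{\lambda,\omega}(\eta)=\rho(16\eta/\lambda)\,g(\eta)\frac{\eta_\parallel\eta_\perp}{K^2},$$
$$\chi^\mu[u,u']=\frac12\sum_{\lambda,\omega,\pm}n_{\lambda,\omega}(D)\Big(J^\mu[P^\pm_{\lambda,\omega}u,\Pi_\mp u']+J^\mu[\Pi_\mp u,P^\pm_{\lambda,\omega}u']\Big),$$
and put $\chi=\chi^0$.

The symbol $n_{\lambda,\omega}$ is real and even, and conjugation exchanges $P^+_{\lambda,\omega}$ and $P^-_{\lambda,\omega}$. Hence $\chi[\bar u,u]$ is real. By (2.1),
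$$\partial_\mu\chi^\mu[u,u']=\chi[\mathcal Du,u']+\chi[u,\mathcal Du'].\tag{3.1}$$

In the term $(\lambda,\omega)$ both inputs have frequency $\sim\lambda$. The velocity $v$ of the localised input and the velocity $v'$ of the other satisfy
$$|v-\omega|\lesssim\lambda^{-1},\qquad|v'-\omega|\lesssim\langle\eta_\perp\rangle/\lambda,\tag{3.2}$$
where $\eta$ is the output frequency. The kernel of $n_{\lambda,\omega}$ has $L^1$ norm $O(\lambda^C)$. We also need bounds that are uniform in $\lambda$.

**Lemma 5.** *Let $N\ge2$, let $u,u'$ be blocks, and put $\chi_N=\rho(D/N)\chi^\mu[u,u']$.*

*(a) For $j=0,1$, the kernel of $\rho(\eta/N)\rho(\eta_\perp)\eta_\parallel^jn_{\lambda,\omega}$ is bounded by a function $k_j(z_\parallel)$, where $\|k_0\|_\infty+\|k_0\|_1+\|k_1\|_1\lesssim\log N$.*

*(b) At each time, $\|\chi_N\|_\infty\lesssim\log^2N\,\|u\|_2\|u'\|_2$.*

*(c) If $u''$ is a block of frequency $\lesssim N$, then*
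$$\|u''\chi_N\|_{L^2_{t,x}}\lesssim N^C\|u''\|_{U^2}\|u\|_{U^2}\|u'\|_{L^\infty L^2}.$$

*Proof.* (a) The inverse Fourier transform of $\eta_\perp/K^2$ in $\eta_\perp$ is
$$\tfrac i2\operatorname{sgn}(z_\perp)e^{-|z_\perp|\langle\eta_\parallel\rangle/\lambda}.$$
This is a symbol of order zero in $\eta_\parallel$, uniformly in $z_\perp$ and $\lambda$. So for $\ell\ge1$ the kernel of $\rho(\eta_\parallel/C\ell)\eta_\perp/K^2$ is $O(\ell\langle\ell z_\parallel\rangle^{-2})$. The factor $\rho(\eta_\perp)$ only averages in $z_\perp$. The remaining factor is an isotropic symbol of order $j-1$. Decomposing it dyadically gives
$$k_j=C\sum_{1\le\ell\lesssim N}\ell^j\langle\ell z_\parallel\rangle^{-2}.$$

(b) In the part with $\rho(\eta_\perp)$, (3.2) localises both inputs to boundedly overlapping sectors. Use $\|k_0\|_\infty$ and Cauchy–Schwarz.

The part with $1-\rho(\eta_\perp)$ has symbol $O(\langle\eta\rangle^{-1}\langle\eta_\perp\rangle^{-1})$ on $|\eta|\le2N$. Here $\langle\eta_\perp\rangle\sim\langle|\xi\times\xi'|/\lambda\rangle$, which is symmetric in the two input frequencies. Both Schur integrals are $O(\log^2N)$.

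(c) If $\lambda\lesssim N^3$, use the $L^1$ kernel bound, with $u,u''\in L^4_{t,x}$ and $u'\in L^\infty_{t,x}$.

Suppose $\lambda\gg N^3$. The kernel of $\rho(\eta/N)n_{\lambda,\omega}$ is $O(N^C\langle z_\parallel\rangle^{-2})$. This follows from the proof of (a), and from two integrations by parts where $|\eta_\perp|\ge1$. By (3.2), both inputs may be localised to $|v-\omega|\lesssim N/\lambda$. The pieces $u_\omega,u_\omega'$ have overlap $O(N)$, so
$$|\chi_N(x)|^2\lesssim N^C\|u'\|_2^2\sum_\omega\int\langle z_\parallel\rangle^{-2}|u_\omega(x+z)|^2\,dz.$$
Since $(v-v'')_\parallel\gtrsim N^{-2}$, Lemma 3(b) and (U1) finish the proof. ∎

## 4. The interaction away from resonance

Let $u_1,\dots,u_4$ be blocks of frequencies $\lambda_j$. In Sections 4 and 5 they decay rapidly in time. We abbreviate $J_{12}=J[u_1,u_2]$, and similarly for $A$ and $\chi$.

Symbols of quadrilinear forms are functions on $\sum\xi_j=0$. Put
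$$\eta=\xi_1+\xi_2,\qquad h=\sum E_j,\qquad J=J[e_1,e_2],\qquad\tilde J=J[e_3,e_4],\qquad Z=J^0\tilde{\mathbf J}-\tilde J^0\mathbf J,$$
where boldface denotes spatial components. By (2.1),
$$(E_1+E_2)J^0=\eta\cdot\mathbf J,\qquad(E_3+E_4)\tilde J^0=-\eta\cdot\tilde{\mathbf J}.\tag{4.1}$$

We have $\iint (A_{12})_\mu J^\mu_{34}=Y+Q$, where $Y$ has symbol $-\kappa g(J^0\tilde J^0-\mathbf J\cdot\tilde{\mathbf J})$ and $Q$ has symbol
$$\mathfrak m=ig\,\eta\times Z.$$

**Lemma 6.** $|Y|\lesssim\prod\|u_j\|_{U^2}$.

*Proof.* Write $a\wedge b=\det(a,b)$. Direct expansion gives the Fierz identity
$$J^0\tilde J^0-\mathbf J\cdot\tilde{\mathbf J}=(e_1\wedge e_3)(e_2\wedge e_4)+(e_1\wedge e_4)(e_2\wedge e_3).$$
By (2.3) and (2.2), $|e_i\wedge e_j|^2\lesssim\theta_{ij}^2\lesssim|v_i-v_j|+(\lambda_i\lambda_j)^{-1}$.

The kernel $\check g$ is positive, has a logarithmic singularity, and decays exponentially. So it lies in $L^1$ and in $L^1_{z_\parallel}L^\infty_{z_\perp}$. Lemma 3, with (b) applied along the two axes, gives
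$$\int\check g(z)\,\|u_i\wedge u_j(\cdot+z)\|_{L^2_{t,x}}^2\,dz\lesssim\|u_i\|_{U^2}^2\|u_j\|_{U^2}^2.$$
Conclude by Cauchy–Schwarz. ∎

The gauged version of $Q$ is
$$Q^\sharp=Q+\iint\big(\partial_j\chi^j_{12}\,J^0_{34}-\partial_j\chi_{12}\,J^j_{34}\big).$$

**Proposition 7.** *Let $N=2\min\{\max(\lambda_1,\lambda_2),\max(\lambda_3,\lambda_4)\}$. If all four blocks have modulation at most $2d$, then*
$$|Q^\sharp|\lesssim\log N\prod_{j\le3}\|u_j\|_{U^2}\;\big(\|u_4\|_{U^2}+d^{1/2}\|u_4\|_{L^2_{t,x}}\big).$$

*Proof.* Only $|h|\le8d$ and $|\eta|\lesssim N$ contribute. For a symbol $b$, let $[b]$ be the best constant in
$$\int_{|h|\le8d}|b|\,f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)F(h,\xi_4)\,d\xi_1d\xi_2d\xi_3\le[b]\,d^{1/2}\|F\|_2\prod\|f_j\|_2,\tag{4.2}$$
for nonnegative functions supported at the given frequencies. By Plancherel, (4.2) is a trilinear $L^2_{t,x}$ estimate for free waves. By (U1), the form with symbol $b$ is therefore
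$$O\Big([b]\,d^{1/2}\|u_4\|_{L^2_{t,x}}\prod_{j\le3}\|u_j\|_{U^2}\Big).$$
The quantity $[b]$ is monotone and subadditive in $|b|$.

**Step 1. A model symbol.** Suppose that for $i=1,2$ the function $f_i$ is supported in a rectangle with sides $\ell_i$ along $\omega$ and $\ell_i'$ along $\omega^\perp$. Put
$$W_{ij}^2=\frac{|(v_i-v_j)_\parallel|}{\ell_i'}+\frac{|(v_i-v_j)_\perp|}{\ell_i}+\frac1{\lambda_i\lambda_j},\qquad\tilde W_{i4}^2=W_{i4}^2+\frac d{\ell_i'\min(\ell_i,\lambda_4)}.$$
We claim that, for such $f_1,f_2$, (4.2) holds with constant $O(1)$ for
$$\mathcal W=W_{13}\tilde W_{24}+W_{23}\tilde W_{14}.$$

By symmetry consider the first product. The push-forward of $W_{13}f_1f_3$ under $p_1+p_3=(\tau,\zeta)$ has $L^2$ norm $O(\|f_1\|_2\|f_3\|_2)$, by Lemma 3. It is paired with
$$\int\tilde W_{24}f_2(\xi_2)F(\tau+E_2+E_4,\xi_4)\,d\xi_2,\qquad\xi_4=-\zeta-\xi_2 .$$
This has $L^2_{\tau,\zeta}$ norm $O(d^{1/2}\|f_2\|_2\|F\|_2)$. For the part $W_{24}$, apply Lemma 3 to each $F(h,\cdot)$ and integrate over $|h|\le8d$. For the other part, apply Cauchy–Schwarz in $\xi_2$, which ranges over an area $O(\ell_2'\min(\ell_2,\lambda_4))$.

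**Step 2. A pointwise criterion.** Let
$$\Theta=(\theta_{13}+\theta_{23})(\theta_{14}+\theta_{24}),\qquad b_*=\frac{\Theta}{\max(\lambda_1,\lambda_2)\,\theta_{12}}.$$
We claim that $[b_*]\lesssim\log N$.

There are $O(\log N)$ dyadic values $\delta$ of $\theta_{12}$. Indeed, if $\lambda_1,\lambda_2\lesssim N$, then $\delta\gtrsim1/N$. Otherwise $\lambda_1\sim\lambda_2\gg N$. Then $\delta\sim1$ for equal signs, and $1\lesssim\lambda_1\delta\lesssim N$ for opposite signs.

Fix $\delta$, and by symmetry assume $a=\lambda_1/\lambda_2\le1$. Partition $f_1,f_2$ by squares of side $\delta$ in velocity. Each square interacts with $O(1)$ others, so by Cauchy–Schwarz it suffices to treat one pair. For that pair, choose $\omega$ with $|v_i-\omega|\lesssim\delta$ for $i=1,2$.

Step 1 applies with $\ell_i\sim\lambda_i$ and $\ell_i'\sim\lambda_i\delta\gtrsim1$. By (2.2),
$$\lambda_i\delta\,W_{ij}^2\gtrsim\theta_{ij}^2,\qquad\lambda_i\delta\,\tilde W_{i4}^2\gtrsim\theta_{i4}^2+|h|(\lambda_i^{-1}+\lambda_4^{-1}).$$
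Put $H=|h|(\lambda_2+\lambda_4)$. After multiplication by $\delta^2\lambda_1^2\lambda_2^2\lambda_3\lambda_4$, the desired bound $b_*^2\lesssim\mathcal W^2$ follows from
$$(c_{13}+ac_{23})(c_{14}+ac_{24})\lesssim c_{13}(c_{24}+H)+c_{23}(c_{14}+aH).\tag{4.3}$$

Since $\sum p_j=(h,0)$ and $p_j\cdot p_j=1$,
$$2p_1\cdot p_4-2p_2\cdot p_3=h(E_1+E_4-E_2-E_3).$$
The same holds with $3$ and $4$ exchanged. All frequencies are $O(\lambda_2+\lambda_4)$, so
$$|c_{14}-c_{23}|+|c_{13}-c_{24}|\lesssim H.$$

The right side of (4.3) therefore controls $c_{13}^2+ac_{23}^2$. It also controls $c_{13}c_{14}$. This is clear if $c_{14}\lesssim H$. Otherwise $c_{14}\sim c_{23}$, and $c_{13}c_{14}\lesssim c_{13}^2+c_{23}c_{14}$. Finally,
$$a^2c_{23}c_{24}\lesssim c_{13}^2+ac_{23}^2+ac_{23}H.$$
The two cross terms on the left of (4.3) are bounded directly by terms on the right. This proves the claim.

**Step 3. The gauge cancellation.** Choose $\omega$ with $|v_1-\omega|\lesssim1/\lambda_1$. In the basis of (2.3),
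$$Z_\parallel=2e_1^-e_2^-\tilde J^0-2J^0e_3^-e_4^-,\qquad|Z_\perp|\lesssim\sum|e_j^-|.\tag{4.4}$$
Each factor of $\Theta$ is at least $\theta_{12}\gtrsim1/\lambda_1$. Hence
$$\theta_{12}|Z|\lesssim\Theta,\qquad|Z_\parallel|+|Z_\perp|/\lambda_1\lesssim\Theta.\tag{4.5}$$

The symbol of $Q^\sharp$ is the average of two symbols exchanged by $1\leftrightarrow2$. It suffices to treat
$$\mathfrak m_1=ig\,\eta\times Z-in\,\eta\cdot Z.$$
Here $n=0$ if $\lambda_1<4$ or if $u_1,u_2$ have equal signs. Otherwise $n=n_{\lambda,\omega}$, where $\lambda=\lambda_1$ and $\omega$ labels the arc of $v_1$.

Set $\varrho=0$ in the first case and $\varrho=\rho(16\eta/\lambda)$ in the second. Then $\mathfrak m_1=(1-\varrho)\mathfrak m+\varrho\,\mathfrak m'$, where
$$\mathfrak m'=ig\Big[\frac{\eta_\parallel\langle\eta_\parallel\rangle^2}{\lambda^2K^2}Z_\perp-\eta_\perp\Big(1+\frac{\eta_\parallel^2}{K^2}\Big)Z_\parallel\Big].$$
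Consequently
$$|\mathfrak m'|\lesssim\frac{|Z_\parallel|+|Z_\perp|/\lambda}K\lesssim\frac\Theta K.\tag{4.6}$$

**Step 4. The part $(1-\varrho)\mathfrak m$.** Where $\langle\eta\rangle\gtrsim\max(\lambda_1,\lambda_2)$, (4.5) gives $|\mathfrak m|\lesssim b_*$.

On the rest of the support, $u_1,u_2$ have equal signs and $\langle\eta\rangle\ll\lambda_1\sim\lambda_2$. Then $|v_1-v_2|\sim1$ and $b_*\sim1/\lambda_1$. If $|h|\le\frac12|E_1+E_2|$, then (4.1) gives $|Z|\lesssim|\eta|/\lambda_1$, so again $|\mathfrak m|\lesssim b_*$.

Otherwise $d\gtrsim\lambda_1$. On $\langle\eta\rangle\sim\ell$, cut $f_1,f_2$ into squares of side $\ell$. By Lemma 3(b) and Bernstein's inequality, this part of the product of the two free waves has $L^2_tL^\infty_x$ norm $O(\ell^{3/2}\|f_1\|_2\|f_2\|_2)$. Since $|\mathfrak m|\lesssim1/\ell$, the contribution to $[\mathfrak m_1]$ is
$$\lesssim d^{-1/2}\sum_{\ell\lesssim\lambda_1}\ell^{1/2}\lesssim1.$$

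**Step 5. The part $\varrho\,\mathfrak m'$.** Let $k_*$ be a small constant. On $K\ge k_*$, (3.2) gives $\lambda\theta_{12}\lesssim K$. So $|\varrho\,\mathfrak m'|\lesssim b_*$ there.

We now show that each dyadic region $K\sim k\lesssim k_*$ contributes $O(1)$. Here $|\eta_\parallel|\lesssim\lambda k$ and $|\eta_\perp|\lesssim k$. Cut each sector of $f_1$ into $\lambda k\times k$ rectangles. The corresponding rectangles for $f_2$ have bounded overlap, so it suffices to show $|\mathfrak m'|\lesssim\mathcal W$.

Write $|x|_*=|x_\parallel|+|x_\perp|/\lambda$. Since $\theta_{12}\lesssim1/\lambda$,
$$\Theta\sim\theta_{13}\theta_{24},\qquad kW_{ij}^2\sim|v_i-v_j|_*+k/(\lambda\lambda_j).$$
If $c_{13}$ and $c_{24}$ both exceed a large constant $C_0$, then (2.2) with $\delta=1/\lambda$ gives
$$\Theta/k\lesssim W_{13}W_{24},\tag{4.7}$$
which suffices.

Otherwise $\lambda_j\sim\lambda$ and $|v_j-\omega|\lesssim1/\lambda$ for $j=3$ or $j=4$. Choosing $k_*$ small in terms of $C_0$, we get $\lambda_3\sim\lambda_4\sim\lambda$. There are two cases.

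*Equal signs of $u_3,u_4$.* Then $d\gtrsim|h|\gtrsim\lambda$, so $W_{13}\tilde W_{24}\gtrsim1/(\lambda k)\gtrsim\Theta/k$.

*Opposite signs.* Then all four velocities are within $O(1/\lambda)$ of $\omega$. In this region the derivative of $\xi/\langle\xi\rangle$ has entries $O(\lambda^{-3})$, $O(\lambda^{-2})$ and $O(\lambda^{-1})$ in the positions $\parallel\parallel$, $\parallel\perp$ and $\perp\perp$. Hence
$$|v_1-v_2|_*+|v_3-v_4|_*\lesssim k/\lambda^2.$$
Put $r=k+\lambda^2|v_1-v_3|_*$. Then $W_{13}W_{24}\sim r/(k\lambda^2)$, and $|v_i-v_j|_*\lesssim r/\lambda^2$ for all $i,j$.

For two waves of equal sign,
$$|E_i^{-1}-E_j^{-1}|\lesssim\lambda\big||v_i|^2-|v_j|^2\big|\lesssim r/\lambda.$$
Let $y_j=e_j^-/e_j^+$. By (2.3), $y_j=O(1/\lambda)$, and the unordered pairs $\{y_1,y_2\}$ and $\{y_3,y_4\}$ agree up to $O(r/\lambda)$. Now
$$\frac{(Z_\parallel,Z_\perp)}{\prod e_j^+}=\Big(2(y_1y_2-y_3y_4),\ (1+y_1y_2)(y_3+y_4)-(1+y_3y_4)(y_1+y_2)\Big).$$
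Thus $|Z_\parallel|+|Z_\perp|/\lambda\lesssim r/\lambda^2$, and (4.6) gives $|\mathfrak m'|\lesssim W_{13}W_{24}$.

Since $K\ge1/\lambda$, there are $O(\log\lambda)$ values of $k$. This proves the proposition unless $\lambda\gg N^3$ and $u_1,u_2$ have opposite signs.

**Step 6. The case $\lambda\gg N^3$.** Now $\lambda_3,\lambda_4\le N$, $\varrho=1$ and $\Theta\gtrsim N^{-2}$. Also $c_{13},c_{24}\gtrsim\lambda/N$, so (4.7) holds whenever $k\lesssim k_*$. Define
$$\mathfrak m^\flat=2i\rho(\eta_\perp)\,\eta_\parallel n\,J^0e_3^-e_4^-.$$
Then $|\mathfrak m^\flat|\lesssim\Theta/K$. On $K<k_*$ we also have $|\mathfrak m_1-\mathfrak m^\flat|\lesssim1$. This follows from (4.4), because $|n\eta_\perp|\lesssim1$ and $|n\eta_\parallel e_1^-|\lesssim1/(K\lambda)\le1$. So on $K\sim k$, $K<k_*$,
$$|\mathfrak m_1-\mathfrak m^\flat|\lesssim\min(1,N^2k)\,\Theta/k.$$
Summing in $k$ with (4.7), and using Step 2 on $K\ge k_*$, gives $[\mathfrak m_1-\mathfrak m^\flat]\lesssim\log N$.

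By Lemma 5(a), the form with symbol $\mathfrak m^\flat$ is bounded by a constant times
$$\sum_\omega\iiint k_1(z_\parallel)\,|u_{1,\omega}(x+z)||u_3^-(x)|\,|u_{2,\omega}(x+z)||u_4^-(x)|\,dz\,dx\,dt.$$
Here $u_{i,\omega}$ is localised to $|v_i-\omega|\lesssim1/\lambda$, and $u_j^-$ is the second component in the basis of (2.3). For $i\le2<j$,
$$|e_j^-|^2=\tfrac12(1-v_{j\parallel})\lesssim(v_i-v_j)_\parallel .$$
Lemma 3(b), (U1) and Cauchy–Schwarz bound the sum by $O(\log N\prod\|u_j\|_{U^2})$. ∎

## 5. The resonant interaction

From now on $\Lambda=2\max(\lambda_1,\lambda_2)$ and $M=\Lambda^{C_1}$, where $C_1$ is a sufficiently large integer.

**Proposition 8.** *If all four blocks have modulation at most $2/M$, then $|Q|\lesssim\log\Lambda\prod\|u_j\|_{U^2}$.*

*Proof.* Only $|h|\le8/M$ contributes. Suppose three signs agree. One of those three indices is some $i\in\{1,2\}$, and the triangle inequality gives $|h|\ge\langle\xi_i\rangle-|\xi_i|\gtrsim1/\Lambda$. So we may assume that two blocks are positive and two are negative.

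Write the frequencies of the positive pair as $\zeta/2\pm r\nu$, and those of the negative pair as $-(\zeta/2\pm r'\nu')$, with $\nu,\nu'\in S^1$. Put
$$\tau=G(r,\nu):=\langle\zeta/2+r\nu\rangle+\langle\zeta/2-r\nu\rangle,\qquad\tau'=G(r',\nu').$$
Then $h=\tau-\tau'$. Lebesgue measure for the positive pair is $w\,d\zeta\,d\tau\,d\nu$, where $w=r/\partial_rG$.

Let $F(t,\zeta,\tau)\in L^2(S^1;\mathbb C^2\otimes\mathbb C^2)$ be $w^{1/2}$ times the tensor product of the Fourier transforms of the two positive profiles. Define $F'$ from the negative pair in the same way. A tensor product of two atoms is a step function of $U^2$ norm at most one. So, normalising $\|u_j\|_{U^2}=1$, the functions $F,F'$ are profiles of $U^2$ norm $O(1)$, with time frequency at most $4/M$. Up to a constant,
$$Q=\int e^{-it(\tau-\tau')}\big\langle\mathsf k_\zeta(\tau,\tau')F(t,\zeta,\tau),F'(t,\zeta,\tau')\big\rangle\,d\tau\,d\tau'\,d\zeta\,dt,$$
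with the bilinear pairing. The operator $\mathsf k_\zeta(\tau,\tau')$ has kernel $(ww')^{1/2}\mathfrak m$.

Here we regard $\mathfrak m$ as a four-linear form on $\mathbb C^2$, composed with the projections $\Pi_\pm(\xi_j)$ and multiplied by $\rho(\xi_1/\Lambda)\rho(\xi_2/\Lambda)$. It is bounded and Lipschitz, uniformly in all parameters. We claim that
$$\|\mathsf k_\zeta(\tau,\tau)\|\lesssim\log\Lambda,\tag{5.1}$$
$$\|\mathsf k_\zeta(\tau,\tau')-\mathsf k_\zeta(\tau,\tau)\|\lesssim\Lambda^C|\tau-\tau'|^{1/2}\qquad(|\tau-\tau'|\le8/M).\tag{5.2}$$

*Proof of (5.1).* By the Lorentz covariance of the Dirac equation, $\mathcal J=|E_1E_2|^{1/2}J$ and $\tilde{\mathcal J}=|E_3E_4|^{1/2}\tilde J$ transform as vectors under boosts, up to phases. When $h=0$, (4.1) says that both are annihilated by the covector $q=(E_1+E_2,-\eta)$. So their cross product in $\mathbb C^3$ equals $cq$, where $|c|$ is invariant under boosts. Hence
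$$|E_1E_2E_3E_4|^{1/2}|\mathfrak m|\lesssim g|\eta|^2|c|.$$

Boost to the rest frame of $(\tau,\zeta)$. There all four momenta have the same length $p_*$; put $E_*=\langle p_*\rangle$. The two pairs are described by angles $\vartheta,\vartheta'$. The invariance of $d\xi/|E|$ gives $w\,d\nu=|E_aE_b|\,d\vartheta/(2E_*)$, where $a,b$ are the members of the pair. Thus $\mathsf k_\zeta(\tau,\tau)$ has the same norm as an operator on $L^2(d\vartheta)$ with kernel $O(g|\eta|^2|c|/E_*)$, where $\eta$ is still measured in the original frame.

In the rest frame $|\mathcal J|,|\tilde{\mathcal J}|\lesssim E_*$. If $u_1,u_2$ have equal signs, then $q=(\pm2E_*,0)$ in this frame. So $|c|\lesssim E_*$ and the kernel is bounded.

If they have opposite signs, then $q$ is spatial in this frame. With a suitable labelling its length is $\ell=2p_*|\sin\frac{\vartheta-\vartheta'}2|$. At $p_*=0$ both currents are parallel to $(1,0,0)$, so $|\mathcal J\times\tilde{\mathcal J}|\lesssim p_*E_*$.

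In the original frame, $\ell^2=|\eta|^2-(E_1+E_2)^2$ and $|E_1+E_2|\le(1-C^{-1}\Lambda^{-2})|\eta|$. Hence $|\eta|\lesssim\Lambda\ell$ and $\ell\lesssim\Lambda$. The kernel is therefore bounded by a constant times
$$\frac{\min(1,\Lambda^2\ell^2)\,1_{\ell\lesssim\Lambda}}{|\sin\frac{\vartheta-\vartheta'}2|}.$$
Its integral in either angle is $O(\log\Lambda)$. Schur's test proves (5.1).

*Proof of (5.2).* On the support of either kernel, each pair contains a frequency of size $O(\Lambda)$. If $u_1,u_2$ belong to the same pair, this follows from $\tau,\tau'\lesssim\Lambda$.

Within bounded distance of such a point, $\partial_r^2G\gtrsim\Lambda^{-3}$. Since $G$ is even and convex in $r$, it follows that $\partial_rG\gtrsim\Lambda^{-3}\min(r,1)$. So replacing $\tau'$ by $\tau$ changes $r'$ by $O(\Lambda^{3/2}|\tau-\tau'|^{1/2})$.

The second and third $r$-derivatives of $G$ are bounded, so $|\partial_r\log w|\lesssim\Lambda^3$. For $r\le1$ this uses $1/w=\int_0^1(\partial_r^2G)(ar,\nu)\,da$. Finally, $w\lesssim\Lambda^3(\Lambda+|\zeta|)$, while $\nu$ and $\nu'$ are confined to a set of measure $O(\Lambda/(\Lambda+|\zeta|))$. The Hilbert–Schmidt norm now gives (5.2).

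*Conclusion.* First replace $\mathsf k_\zeta(\tau,\tau')$ by $\mathsf k_\zeta(\tau,\tau)$. The $\tau$ and $\tau'$ integrals then separate. Plancherel on each step of an atom gives
$$\Big\|\int e^{-it\tau}\mathsf k_\zeta(\tau,\tau)F(t,\zeta,\tau)\,d\tau\Big\|_{L^2_{t,\zeta,\nu'}}\lesssim\log\Lambda,$$
and the corresponding norm for $F'$ is $O(1)$. This bounds the main term.

Split the remaining kernel into pieces $\mathsf r_d$ on which $|\tau-\tau'|\sim d\lesssim1/M$. Split $F$ and $F'$ at time frequency $d/100$. The product of the two low parts contributes zero. Each high part has $L^2$ norm $O(d^{-1/2})$, by (U3). For the other factor, Plancherel on atoms gives
$$\Big\|\int e^{-it\tau}\mathsf r_d(\tau,\tau')F(t,\zeta,\tau)\,d\tau\Big\|_{L^2_{t,\zeta,\tau',\nu'}}\lesssim d^{1/2}\sup\|\mathsf r_d\|,$$
and similarly with the pairs exchanged. By (5.2) the total is $\lesssim\Lambda^C\sum_{d\lesssim1/M}d^{1/2}\lesssim1$. ∎

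## 6. The main estimate

Define
$$\mathcal Q(u_1,u_2,u_3,u_4)=\iint\Big[\big((A_{12})_\mu-\partial_\mu\chi_{12}\big)J^\mu_{34}+\chi_{34}\,\partial_\mu J^\mu_{12}\Big].$$
The last term vanishes when $(u_1,u_2)=(\bar\phi,\phi)$ has a conserved current, although it does not vanish block by block.

**Proposition 9.** *Let $u_1,u_2,u_3$ be blocks that are Lipschitz and compactly supported in time, and let $u_4\in V^2$ be a block. Let $\lambda_*$ be twice the median of $\lambda_1,\lambda_2,\lambda_3$. Then*
$$|\mathcal Q|\lesssim\log^4\lambda_*\;\|u_1\|_{U^2}\|u_2\|_{U^2}\|u_3\|_{U^2}\|u_4\|_{V^2}.$$

*Proof.* Normalise the four norms to one. We may always restrict $u_4$ to a bounded interval containing the support of $u_3$.

Suppose first that $\Lambda\ge\lambda_*^{C_2}$ with $C_2$ large. Then one of $\lambda_1,\lambda_2$ is much larger than the other two input frequencies, and $|\eta|\sim\lambda_4\sim\Lambda$. Both $\chi$ terms vanish. The multiplier defining $A$, localised to $|\eta|\sim\Lambda$, has a kernel of $L^1$ norm $O(1/\Lambda)$. Lemma 4, applied to the pairs $(1,2)$ and $(3,4)$, gives $|\mathcal Q|\lesssim\lambda_*^C/\Lambda\lesssim1$.

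It therefore suffices to prove $|\mathcal Q|\lesssim\log^4\Lambda$.

**Step 1. Preliminary bounds.** Put
$$\mathcal C(u_1,\dots,u_4)=\int(\chi_{34}J^0_{12}-\chi_{12}J^0_{34})\,dx.$$
By (2.1) and (3.1),
$$\mathcal Q=Y+Q^\sharp+\int\big[\mathcal C(\mathcal Du_1,u_2,u_3,u_4)+\mathcal C(u_1,\mathcal Du_2,u_3,u_4)\big]dt.\tag{6.1}$$
The derivative of $\mathcal C$ along the free flow is
$$\dot{\mathcal C}=\int\big(\chi^j_{34}\partial_jJ^0_{12}-\chi_{34}\partial_jJ^j_{12}+\partial_j\chi^j_{12}J^0_{34}-\partial_j\chi_{12}J^j_{34}\big)\,dx.$$

The functions $A_{12}$, $\chi^\mu_{12}$ and $\nabla\chi^\mu_{12}$ are sums of $O(\Lambda)$ terms. Each term is a product of Fourier projections of $u_1$ and $u_2$, convolved with a kernel of $L^1$ norm $O(\Lambda^C)$. Lemma 4 and Bernstein's inequality give
$$|Y|+|Q^\sharp|\lesssim\Lambda^C\|u_1\|_{U^2}\|u_2\|_{U^2}\|u_3\|_{U^2}\|u_4\|_{U^3}.\tag{6.2}$$
They also give (6.2) with any one of the four norms replaced by the $L^2_{t,x}$ norm. Together with Lemma 5(b) and (c), we obtain
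$$|\mathcal C|+\Lambda^{-1}|\dot{\mathcal C}|\lesssim\log^2\Lambda\prod\|u_j(t)\|_2,\tag{6.3}$$
$$\int(|\mathcal C|+|\dot{\mathcal C}|)\,dt\lesssim\Lambda^C\|u_1\|_{L^2_{t,x}}\|u_2\|_{U^2}\|u_3\|_{U^2}\|u_4\|_{L^\infty L^2}.\tag{6.4}$$
All these forms are symmetric in $u_1,u_2$.

**Step 2. Replacing $u_1,u_2$ by $S_Mu_1,S_Mu_2$ costs $O(\log^2\Lambda)$.** For $Y+Q^\sharp$ the error is $O(\Lambda^CM^{-1/2})$. By (6.3) and (U3),
$$\int|\mathcal C(\mathcal DS_Mu_1,(1-S_M)u_2,u_3,u_4)|\,dt\lesssim\log^2\Lambda.$$
Up to symmetry, the only other error is $\int\mathcal C(\mathcal D(1-S_M)u_1,u_2,u_3,u_4)\,dt$.

Define $\gamma(t)\in L^2$ by
$$\int f^T\gamma(t)\,dx=\mathcal C(U(t)f,u_2(t),u_3(t),u_4(t)).$$
By (U2), it suffices to bound the profile $(1-\rho(D_t/M))\gamma$ in $V^2$.

Let $I_n=[n/M,(n+1)/M]$. Let $a_n$ be the 2-variation of $\gamma$ on $I_n$. Let $a_n'$ be the sum of the 2-variations on $I_n$ of the profiles of $u_2,u_3,u_4$, so that $\|a'\|_{\ell^2}\lesssim1$.

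An increment of $\gamma$ consists of increments of these profiles and an integral of $\dot{\mathcal C}$ with the profiles frozen. By (6.3), unfreezing the profiles costs $O(M^{-1}\Lambda\log^2\Lambda\;a_n')$ in total on $I_n$. Hence
$$a_n\lesssim\log^2\Lambda\;a_n'+\int_{I_n}\|\dot{\mathcal C}(\cdot,u_2,u_3,u_4)\|_{L^2_x}\,dt.$$
By (6.4), $\|a\|_{\ell^2}\lesssim\log^2\Lambda+\Lambda^CM^{-1/2}$.

The squared $V^2$ norm of any profile is controlled by the sum over $n$ of its squared supremum and squared 2-variation on $I_n$. Therefore
$$\|\gamma-\gamma(\cdot-t')\|_{V^2}\lesssim\langle Mt'\rangle\|a\|_{\ell^2}.$$
Averaging against the kernel of $\rho(D_t/M)$ gives the required bound.

**Step 3. Reduction to $u_4\in U^2$.** By (6.1), (6.2), (6.4) and (U3),
$$|\mathcal Q(S_Mu_1,S_Mu_2,u_3,u_4)|\lesssim\Lambda^CM^{1/2}\|u_4\|_{U^3}.$$
By (U4) with $R=\Lambda^CM^{1/2}$, it suffices to bound this expression by $O(\log^3\Lambda)$ when $\|u_4\|_{U^2}=1$.

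We may also replace $u_3,u_4$ by $S_Mu_3,S_Mu_4$. By the $L^2_{t,x}$ version of (6.2), together with (6.3) and (U3), the error is $O(\log^2\Lambda)$.

**Step 4. Symmetry.** All four functions are now smooth in time. Integration by parts gives
$$\mathcal Q=Y+Q+\iint\big(\chi_{12}\,\partial_\mu J^\mu_{34}+\chi_{34}\,\partial_\mu J^\mu_{12}\big).\tag{6.5}$$
This is invariant under $1\leftrightarrow2$, under $3\leftrightarrow4$, and under $(1,2)\leftrightarrow(3,4)$.

Write $\mathcal Q_d=\mathcal Q(S_du_1,\dots,S_du_4)$. Then $\mathcal Q_d-\mathcal Q_{d/2}$ is a sum of four terms. In each term, one argument is $(S_d-S_{d/2})u_j$, which has $L^2_{t,x}$ norm $O(d^{-1/2})$, and all modulations are at most $2d$.

By symmetry, move that argument to the fourth position and apply (6.1) in the new order. The number $N\le\Lambda$ of Proposition 7 is unchanged by the reordering. Lemma 6 and Proposition 7 bound $Y+Q^\sharp$ by $O(\log\Lambda)$. The form $\mathcal C$ changes at most by a sign, so (6.3) and (U3) bound its terms by $O(\log^2\Lambda\cdot d^{1/2}d^{-1/2})$. Summing over dyadic $d$,
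$$|\mathcal Q_M-\mathcal Q_{1/M}|\lesssim\log^3\Lambda.$$

For $\mathcal Q_{1/M}$ use (6.5). Lemma 6 and Proposition 8 bound $Y+Q$ by $O(\log\Lambda)$. By (2.1), each remaining term contains a factor $\mathcal DS_{1/M}u_j$, of $L^2_{t,x}$ norm $O(M^{-1/2})$. Lemma 4 gives $\|\chi_{12}\|_{L^2_tL^\infty_x}\lesssim\Lambda^C$. This and Lemma 5(c) bound those terms by $O(\Lambda^CM^{-1/2})$. ∎

## 7. Proof of Theorem 1

### Summation

Let $w_s(\lambda)=\lambda^s$ for $s>0$, and $w_0(\lambda)=\log^5(2\lambda)$. For nonnegative dyadic sequences write $\|a\|_{(s)}=\|w_sa\|_{\ell^2}$. Put
$$b(\lambda_4)=\sum\log^4\lambda_*\;a_1(\lambda_1)a_2(\lambda_2)a_3(\lambda_3),$$
where the sum is restricted so that the two largest of the four frequencies are comparable. Then
$$\|b\|_{(s)}\lesssim\sum_j\|a_j\|_{(s)}\prod_{i\ne j}\|a_i\|_{(0)}.\tag{7.1}$$

To see this, suppose first that $\lambda_4$ is comparable to the largest input frequency. Sum the other two inputs using $\sum_\lambda\log^4(2\lambda)a(\lambda)\lesssim\|a\|_{(0)}$.

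Otherwise the two largest input frequencies are comparable to some $\lambda\gg\lambda_4$. Use $\sum_{\lambda_4\le\lambda}w_s(\lambda_4)\lesssim w_s(\lambda)\log(2\lambda)$, then Cauchy–Schwarz in $\lambda$, and sum the smallest input in $\ell^1$.

### The gauge map

The form $\chi$ couples only comparable frequencies. So Lemma 5(b) and (7.1) give
$$\|\chi[f_1,f_2]f_3\|_{(s)}\lesssim\sum_j\|f_j\|_{(s)}\prod_{i\ne j}\|f_i\|_{(0)}.$$
Expanding the exponential shows that $\Phi(f)=e^{i\chi[\bar f,f]}f$ is smooth on $\mathcal H^s$. For $\|f\|_{(0)}\le2\varepsilon_1\le1$,
$$\|\Phi(f)-f\|_{(s)}\lesssim\varepsilon_1^2\|f\|_{(s)},$$
$$\|(D\Phi(f)-I)f'\|_{(s)}\lesssim\varepsilon_1^2\|f'\|_{(s)}+\varepsilon_1\|f\|_{(s)}\|f'\|_{(0)}.$$

Fix $\varepsilon_1$ small and let $\|\psi\|_{(0)}<\varepsilon_1$. The map $f\mapsto\psi+f-\Phi(f)$ is an $\mathcal H^0$-contraction on the closed set
$$\{\|f\|_{(0)}\le2\|\psi\|_{(0)},\ \|f\|_{(s)}\le2\|\psi\|_{(s)}\}.$$
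This defines $\Phi^{-1}$. The bound on $D\Phi$, at the indices $0$ and $s$, shows that $D\Phi$ is invertible on $\mathcal H^s$ by a Neumann series. Hence $\Phi^{-1}$ is $C^1$ in $\mathcal H^s$ and Lipschitz on $\mathcal H^s$-bounded sets.

### A priori bounds

We treat $t\ge0$; negative times are identical. Fix $k\ge s+4$, and choose $\varepsilon\ll\varepsilon_1$ small enough for the indices $0,s,k-1,k$.

Let $\psi_0\in H^k$ with $\|\psi_0\|_{(0)}<\varepsilon$. Since $H^k$ is an algebra, (1.1) has a unique local solution in $CH^k\cap C^1H^{k-1}$. It continues as long as its $H^k$ norm stays bounded.

On an interval $[0,T]$ where $\|\psi(t)\|_{(0)}<\varepsilon_1$, put $\phi=\Phi^{-1}(\psi)$. Because $\chi[\bar\phi,\phi]$ is real, $\phi$ and $\psi$ have the same current. This current is conserved, since $A$ is real. Thus
$$\mathcal D\phi=i\big(A_\mu[\bar\phi,\phi]-\partial_\mu\chi[\bar\phi,\phi]\big)\alpha^\mu\phi,\qquad\partial_\mu J^\mu[\bar\phi,\phi]=0.$$
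For every block $u_4\in V^2$ supported in $[0,T]$, it follows that
$$\iint(\mathcal D\phi)^Tu_4=i\,\mathcal Q(\bar\phi,\phi,\phi,u_4).$$

Extend $\phi$ by free waves outside $[0,T]$, and put
$$\|\phi\|_{X^s_T}^2=\sum_{\lambda,\pm}w_s(\lambda)^2\|P_\lambda\Pi_\pm\phi\|_{U^2}^2.$$
This norm is invariant under conjugation. For the indices $0,s,k-1$ it is finite and continuous in $T$, by (U2) and because $\mathcal D\phi\in C([0,T];H^{k-1})$.

Multiply the three inputs by a smooth bump in time equal to one on $[0,T]$. We take the bump to be an average of indicators of intervals, so this is bounded on $U^2$. Then (U2), Proposition 9 and (7.1) give
$$\|\phi\|_{X^\sigma_T}\lesssim\|\phi(0)\|_{(\sigma)}+\|\phi\|_{X^0_T}^2\|\phi\|_{X^\sigma_T},\qquad\sigma\in\{0,s,k-1\}.$$

A continuity argument with $\sigma=0$ gives $\|\phi\|_{X^0_T}\lesssim\varepsilon$. In particular the condition $\|\psi(t)\|_{(0)}<\varepsilon_1$ persists. For the other indices we get $\|\phi\|_{X^\sigma_T}\lesssim\|\psi_0\|_{(\sigma)}$, uniformly in $T$.

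So $\psi$ stays bounded in $H^{k-1}$. Since $\|A_\mu\alpha^\mu\psi\|_{H^k}\lesssim\|\psi\|_{H^2}^2\|\psi\|_{H^k}$, Gronwall's inequality shows that $\psi$ is global.

### Rough data

For two such solutions, multilinearity gives
$$\|\phi-\phi'\|_{X^\sigma_T}\lesssim\|\phi(0)-\phi'(0)\|_{(\sigma)}+\varepsilon^2\|\phi-\phi'\|_{X^\sigma_T}+\varepsilon\big(\|\phi\|_{X^\sigma_T}+\|\phi'\|_{X^\sigma_T}\big)\|\phi-\phi'\|_{X^0_T}.$$
Take $\sigma=0$, then $\sigma=s$, and compose with $\Phi$ and $\Phi^{-1}$. This proves the Lipschitz bound for smooth data. By density the flow extends uniquely to the data of Theorem 1, with properties 1 and 2.

The extension solves (1.1) in distributions. Indeed, Bernstein's inequality gives $\|P_\lambda A[f,f']\|_2\lesssim\|f\|_2\|f'\|_2$. Summing over blocks gives $\|A[f,f']\|_2\lesssim\|f\|_{(0)}\|f'\|_{(0)}$. So the nonlinearity is continuous from $\mathcal H^0$ to $L^1$.

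### Scattering

The $X^s_T$ bounds control the 2-variation of $U(-t)\phi(t)$ in $\mathcal H^s$ on $[0,\infty)$, and this control passes to limits. Hence $U(-t)\phi(t)$ converges in $\mathcal H^s$ to some $\psi_+$.

It remains to show that $\Phi(U(t)\psi_+)-U(t)\psi_+\to0$ in $\mathcal H^s$. Since $\Phi$ is Lipschitz on bounded sets, we may assume that $\hat\psi_+$ has compact support. Then $\chi[\overline{U(t)\psi_+},U(t)\psi_+]$ is a finite sum of $L^1$ kernels convolved with products of free waves of compact Fourier support. Such waves tend to zero in $L^\infty$, by dispersion and density. So $\chi$ and all its spatial derivatives tend to zero uniformly. This proves property 3. ∎

The same proof covers the opposite overall sign of the nonlinearity, with $-\chi$ in place of $\chi$.

## 8. Proof of Theorem 2

Let $\mathcal B=\{f:\hat f\in L^1\cap L^2\}$. The free flow is isometric on $\mathcal B$, and the nonlinearity is a bounded trilinear map on it. So for $f$ in a bounded subset of $\mathcal B$ and small $\epsilon$, the solution with data $\epsilon f$ exists on $[0,1]$. It is smooth for Schwartz data, and uniformly in $f$,
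$$\psi(t)=\epsilon U(t)f+\epsilon^3\mathcal T_t(f)+O_{\mathcal B}(\epsilon^5),$$
$$\mathcal T_t(f)=i\int_0^tU(t-t')A_\mu[\overline{U(t')f},U(t')f]\,\alpha^\mu U(t')f\,dt'.$$

Take a scalar function $a\ne0$ with $\hat a\in C_c^\infty$, and put $f_n=e^{inx_1}a(x)(1,0)^T$. Then $f_n$ is bounded in $\mathcal B$ and tends to zero in $H^s$ for every $s<0$. Since $\alpha^1=\sigma_3$, for $0\le t\le1$ we have
$$U(t)f_n=e^{in(x_1-t)}a(x_1-t,x_2)(1,0)^T+O_{\mathcal B}(1/n).$$
Its current therefore converges to $|a(x_1-t,x_2)|^2(1,1,0)$. Let $V(t)=A_\mu\alpha^\mu$ be the potential of this limit. Then $V(0)\ne0$, because $A_2(0)=g(D)\partial_1|a|^2\ne0$. Choose $f$ with $\hat f\in C_c^\infty$ and $V(0)f\ne0$.

Expand $\mathcal T_t(f+f_n)$. The terms whose potential involves both $f$ and $f_n$ are $O(1/n)$, since $A$ gains one derivative. The other terms with last factor $f_n$ have Fourier support tending to infinity. Hence, in distributions,
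$$\mathcal T_t(f+f_n)-\mathcal T_t(f)\longrightarrow i\int_0^tU(t-t')V(t')U(t')f\,dt'.$$
The limit equals $itV(0)f+o(t)$, so it is nonzero for small $t>0$.

Fix such a $t$ and a test function that detects the limit. For small fixed $\epsilon$, this cubic term dominates the uniform $O(\epsilon^5)$ error. The data $\psi_0^n=\epsilon(f+f_n)$ and $\psi_0=\epsilon f$ prove the theorem. ∎

## References

1. H. Huh, K. Lee, *Cauchy problem for Dirac equations with Chern–Simons–Proca gauge field*, arXiv:2305.06527.
2. A. Tesfahun, *Long-time behavior of solutions to cubic Dirac equation with Hartree type nonlinearity in $\mathbb R^{1+2}$*, Int. Math. Res. Not. (2020).
3. Y. Cho, K. Lee, *Small data scattering of Dirac equations with Yukawa type potentials in $L^2_x(\mathbb R^2)$*, arXiv:2107.11932.
4. N. Bournaveas, T. Candy, S. Machihara, *A note on the Chern–Simons–Dirac equations in the Coulomb gauge*, arXiv:1309.7277.
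5. H. Pecher, *A remark on low regularity solutions of the Chern–Simons–Dirac system*, arXiv:1409.4588.
6. H. Huh, S.-J. Oh, *Low regularity solutions to the Chern–Simons–Dirac and the Chern–Simons–Higgs equations in the Lorenz gauge*, arXiv:1209.3841.
7. K. Lee, C. Yang, *Long-range scattering for 2D Dirac–Hartree equations*, arXiv:2608.12672.
8. T. Tao, *Global well-posedness of the Benjamin–Ono equation in $H^1(\mathbb R)$*, J. Hyperbolic Differ. Equ. 1 (2004).
9. P. D'Ancona, D. Foschi, S. Selberg, *Null structure and almost optimal local well-posedness of the Maxwell–Dirac system*, Amer. J. Math. 132 (2010).
10. K. O. Friedrichs, *On the perturbation of continuous spectra*, Comm. Pure Appl. Math. 1 (1948).
11. M. Hadac, S. Herr, H. Koch, *Well-posedness and scattering for the KP-II equation in a critical space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009); arXiv:0708.2011.
12. R. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977).
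13. T. Candy, *Multi-scale bilinear restriction estimates for general phases*, arXiv:1707.08944.
14. T. Candy, S. Herr, *The massless and the non-relativistic limit for the cubic Dirac equation*, arXiv:2308.12057.
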